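# Symmetrical extreme events of every order at a dense set of drive strengths in a damped and driven velocity-dependent mechanical system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extreme events in both spatial directions have been found numerically, at four strengths $f$ of the drive, in the damped motion of a particle on a rotating parabola. We prove that they emerge at a dense set of strengths on a whole half-line, for all positive values of the other parameters. For every $n$, an open and dense set of large $f$ has a stable symmetric motion whose peaks exceed their mean by more than $n$ standard deviations. Strange attractors with the same property occur with positive measure in every interval of large $f$. We also determine the largest amplitude that can recur. It is asymptotic to $\pi\sqrt\lambda f^2/(16\alpha^2\omega\omega_0\log^2f)$, and our attractors reach it to leading order from a background of size $f\log f$. The proofs rest on a recurrence for the times at which the particle crosses the vertex.

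## I. Introduction

Rogue waves, floods and seizures are rare departures of a system from its usual range. In a dynamical model, a peak is called extreme if it exceeds the mean peak height by $n$ standard deviations, where $n$ is usually between 4 and 8 [1,2]. One then asks where in parameter space such peaks occur, how large they can be, and what produces them.

These questions have mostly been studied by simulation. Extreme events have been found in excitable units [3], in Liénard oscillators [4] and in oscillators with a position-dependent mass [5]. They are commonly attributed to interior crises and intermittency [2].

The bifurcations of a driven particle on a rotating parabola were described in Ref. [6]. Sudharsan, Venkatesan and Senthilvelan [1] fixed $\omega_0^2=0.25$, $\lambda=0.5$, $\alpha=0.2$, $\omega=1$ in this model and found events of order $n=4$ emerging at four values of $f$ between 3 and 6. The events occurred in both directions, near interior crises and tangent bifurcations, with nearly exponential waiting times. Later work treated parametric driving and suppression of the events [7]. To our knowledge, all these results on extreme events in the model are numerical.

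In this work we prove three results for arbitrary positive $\lambda,\omega_0,\alpha,\omega$ and all sufficiently large $f$. We find the largest recurrent amplitude and show that every large event is two-sided. We show that any slowly varying sequence of peak heights, up to nearly that amplitude, is followed by some solution. Finally, we show that attractors with symmetrical extreme events of any prescribed order occur in every interval of $f$.

Several of our tools are borrowed. At high energy the system resembles a bouncing ball [8], for which successive impact times are convenient coordinates [9]. Lemma 3 uses the anti-integrable method of Aubry and Abramovici [10]. Theorem 3 is a dissipative counterpart of Duarte's theorem for the standard map [11], which builds on Newhouse's persistent tangencies [12]. In place of their thickness estimates we control two expansion rates directly, in the spirit of the scale recurrence of Moreira and Yoccoz [13]. Rescaling to the Hénon map near a tangency is classical [14], and we quote the theorem on Hénon-like attractors [15].

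Section II reduces the equation to a recurrence. Section III states the results, Section IV proves them, and Section V summarizes them and their limits.

## II. Model

The equation of motion is
$$(1+\lambda x^2)\ddot x+\lambda x\dot x^2+\omega_0^2x+\alpha\dot x=f\cos\omega t. \tag{1}$$
Renaming $\sqrt\lambda\,x$ as $x$ and $\omega t$ as $t$, we obtain
$$(1+x^2)\ddot x+x\dot x^2+gx+a\dot x=F\cos t,\qquad a=\frac{\alpha}{\omega},\quad g=\frac{\omega_0^2}{\omega^2},\quad F=\frac{\sqrt\lambda f}{\omega^2}. \tag{2}$$
If $x(t)$ is a solution, so is $-x(t+\pi)$. We call this *the symmetry*.

Throughout, $\bar F$ is a large real number, and $F=\bar F$ unless $F$ is explicitly varied. Constants $C,c>0$ depend only on $a$ and $g$. The symbol $o(1)$ refers to $\bar F\to\infty$ and is uniform in all other quantities.

Let $m=\sqrt{1+x^2}$, and let $s=\int_0^x m\,dx$ be the arc length. Then (2) becomes
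$$\ddot s=-g+g\,p(s)-a\frac{d}{dt}q(s)+F\,r(s)\cos t, \tag{3}$$
where $p=1-x/m$, $q=\operatorname{arsinh}x$ and $r=1/m$. With $z=e^{2q}$ we have
$$8s=z-z^{-1}+2\log z,\qquad p=\frac{2}{z+1},\qquad r=\frac{2\sqrt z}{z+1}.$$
For large complex $s$ near the positive axis, the first equation has a solution $z=8s+O(\log|s|)$. Hence $p,q,r$ extend holomorphically to a neighbourhood of a thin closed sector $\Sigma$ about $[0,\infty)$. There, for $i=0,1,2$, Cauchy's estimates give
$$|p^{(i)}|\le \frac{C}{(1+|s|)^{i+1}},\qquad |q'|\le \frac{C}{1+|s|},\qquad |r^{(i)}|\le \frac{C}{(1+|s|)^{i+1/2}}. \tag{4}$$
For large $|s|$ we also have
$$q=\tfrac12\log 8s+O\!\left(\frac{\log|s|}{|s|}\right),\qquad r=(2s)^{-1/2}+O\!\left(\frac{\log|s|}{|s|^{3/2}}\right). \tag{5}$$

Thus the particle falls almost freely in the coordinate $s$ between passages through the vertex. Each passage involves a kick and a drag, whose sizes will be
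$$K(T)=\frac{2\sqrt{2\pi}\,F}{g^{3/2}\sqrt T},\qquad D(T)=\frac{4a}{g}\log\frac{2\sqrt g\,T}{e},$$
where $T$ is the time of flight. We put $\epsilon=(\bar F+\log^2|T|)/|T|$.

**Lemma 1.** *Let $T=\phi'-\phi+\pi$. On the complex domain $|F-\bar F|\le\bar F/2$, $|\mathrm{Im}\,\phi|,|\mathrm{Im}\,\phi'|\le2$, $\mathrm{Re}\,T\ge\frac14\bar F\log\bar F$, there are holomorphic functions*
$$\begin{aligned}P(\phi,\phi')&=T+\tfrac12D(T)-\tfrac1{\sqrt2}K(T)\cos(\phi+\tfrac\pi4)+O(\epsilon),\\ Q(\phi,\phi')&=T-\tfrac12D(T)+\tfrac1{\sqrt2}K(T)\cos(\phi'-\tfrac\pi4)+O(\epsilon),\end{aligned} \tag{6}$$
*which are unchanged when $2\pi$ is added to both arguments and have the following meaning. For real arguments, (3) has a solution that leaves $s=0$ at time $\phi$ with speed $gP/2$ and first returns at time $\phi'+\pi$ with speed $gQ/2$. It has exactly one peak, of height*
$$x=\tfrac12\sqrt g\,T+O(K+\log T), \tag{7}$$
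*and it satisfies $c/T\le\int r(s)^2dt\le C(\log T)/T$.*

We call these arcs, and their images under the symmetry, *long flights*. On the domain of the lemma, $\epsilon=o(1)$.

*Proof.* Put $L=|T|$, $\kappa=\bar F/\sqrt L$, $t=\phi+Tu$ with $0\le u\le1$, and $d=L\min(u,1-u)$. Write
$$s=s_0+\int_\phi^t w\,dt,\qquad s_0=\tfrac g2T^2u(1-u),$$
where $w$ is continuous with mean zero. Then $s$ vanishes at both ends. With a bar denoting the mean over $u$, Eq. (3) is equivalent to
$$w=\mathcal N(w)-\overline{\mathcal N(w)},\qquad \mathcal N(w)=-a\,q(s)+\int_\phi^t\Psi\,dt,\qquad \Psi=g\,p(s)+F\,r(s)\cos t.$$

On the ball $\|w\|_\infty\le L^{3/4}$ we have $s\in\Sigma$, $|s|\asymp Ld$ and $|\dot s|\le CL$. Integration by parts on $d\ge1$ gives, for any $C^1$ function $\psi$,
$$\Big|\int_\phi^t\psi\cos t\,dt\Big|\le C\Big(\int_{d\le1}|\psi||dt|+\sup_{d\ge1}|\psi|+\int_{d\ge1}|\dot\psi||dt|\Big). \tag{8}$$
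For $\psi=r(s)$, (4) gives $|\psi|\le C(Ld)^{-1/2}$ and $|\dot\psi|\le CL^{-1/2}d^{-3/2}$. Also $\int|p(s)||dt|\le C(\log L)/L$. Hence $\|\mathcal N(w)\|\le C(\log L+\kappa)$, and the ball is mapped into itself.

A variation of $w$ of norm one changes $s$ by a function $\zeta$ with $|\zeta|\le d$ and $|\dot\zeta|\le1$. Then $|q'(s)\zeta|\le C/L$ and $\int|p'(s)\zeta||dt|\le C/L$. For $\psi=r'(s)\zeta$ we have $|\psi|\le CL^{-3/2}d^{-1/2}$ and $|\dot\psi|\le C(Ld)^{-3/2}$. By (8), $\mathcal N$ has Lipschitz constant at most $C(1+\kappa)/L=o(1)$.

There is therefore a unique fixed point $w$ in the ball. It is holomorphic in $(\phi,\phi',F)$, being a locally uniform limit of iterates. It has norm $O(\log L+\kappa)$, and it differs from the first iterate of $0$ by
$$O\big((1+\kappa)(\log L+\kappa)/L\big)=O(\epsilon).$$

The values of $w$ at the two ends are $a\bar q-\int(1-u)\Psi\,dt$ and $a\bar q+\int u\Psi\,dt$. Up to $O(\epsilon)$ we may evaluate them on $s_0$ and drop $p$. By (5),
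$$\bar q=\int_0^1\tfrac12\log\big(4gT^2u(1-u)\big)du+O(\epsilon)=\log\frac{2\sqrt gT}{e}+O(\epsilon),$$
and $\int|r(s_0)-(2s_0)^{-1/2}||dt|\le C/L$. The forcing term at the first end thus reduces to $Fg^{-1/2}$ times
$$\begin{aligned}\int_0^1\sqrt{\frac{1-u}{u}}\cos(\phi+Tu)\,du&=\frac\pi2\Big[J_0(\tfrac T2)\cos(\phi+\tfrac T2)+J_1(\tfrac T2)\sin(\phi+\tfrac T2)\Big]\\&=\sqrt{\pi/T}\,\cos(\phi+\tfrac\pi4)+O(L^{-3/2}).\end{aligned}$$
The substitution $u\to1-u$ gives the term at the other end. This proves (6).

For real data, $\dot s=0$ forces $u=\frac12+o(1)$. There $x\asymp T\gg F$, so $m\ddot s=F\cos t-gx<0$, and the peak is unique. Since $\max s=gT^2/8+O(T\|w\|)$ and $x^2=2s+O(\log s)$, we obtain (7). The last bound follows from $r^2\asymp(1+Td)^{-1}$. ∎

Let $t_j$ be consecutive zeros of $x$, with $x>0$ just after $t_j$ for even $j$. Put
$$\phi_j=t_j-j\pi,\qquad T_j=t_{j+1}-t_j=\phi_{j+1}-\phi_j+\pi.$$
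By the symmetry, long flights join to form a solution exactly when their speeds match:
$$\mathcal E_j:=P(\phi_j,\phi_{j+1})-Q(\phi_{j-1},\phi_j)=0. \tag{9}$$
By (6), this forces $T_j-T_{j-1}=O(K+D)$. Whenever that bound holds, $K$ and $D$ change by $O((K+D)^2/T)=O(\epsilon)$ between the two flights, so
$$\mathcal E_j=T_j-T_{j-1}+D(T_{j-1})-K(T_{j-1})\cos\phi_j+O(\epsilon). \tag{10}$$

**Lemma 2.** *Every long flight with $T\ge F\log F$ is preceded and followed by long flights. There is a constant $C_1$ such that every time at which $|x|\ge C_1F\log F$ belongs to a long flight with $T\ge F\log F$.*

*Proof.* The functions $P$ and $Q$ are continuous and equal $T(1+o(1))$. Thus $P$ for fixed $\phi$, and $Q$ for fixed $\phi'$, take every value above $\frac12F\log F$. By uniqueness for the initial value problem, any crossing with speed above $\frac g4F\log F$ ends one long flight and starts another. This proves the first claim.

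For the second, put $v=\dot s$ and let a prime denote $m\,d/dt$. Then $x'=v$ and $v'=-gx-av/m+F\cos t$. With $\sqrt g\,x=R\sin\chi$ and $v=R\cos\chi$, we get
$$|R'|\le aR+F,\qquad |\chi'-\sqrt g|\le(a\sqrt g+F)/R.$$
In particular, solutions exist for all time. Suppose $R=R_0\gg F$ at some instant. During the preceding $2\pi/\sqrt g$ units of the new time, $R\ge cR_0$ and $\chi'\ge\sqrt g/2$. So this interval contains a zero of $x$, and the last such zero has speed at least $cR_0$. The first paragraph now applies. ∎

## III. Occurrence of extreme events

Let $A_1,A_2,\dots$ be the successive maxima of a solution. Let $\langle A\rangle_k$ and $\sigma_k$ be the mean and standard deviation of the first $k$ of them. The solution has *positive extreme events of order $n$* if
$$\limsup_{k\to\infty}A_k>\limsup_{k\to\infty}\big(\langle A\rangle_k+n\sigma_k\big).$$
Negative events are defined by applying this to $-x$. When the averages converge, this is the criterion $d_{\max}>n$ of Ref. [1], with the threshold crossed infinitely often.

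Define $T_*$ by $K(T_*)=D(T_*)$, and put $A_*=\frac12\sqrt g\,T_*$. Equivalently,
$$\sqrt{A_*}\,\log\frac{4A_*}{e}=\frac{\sqrt\pi\,F}{2a\,g^{1/4}}. \tag{11}$$
The following theorems hold for all $F>F_0$, where $F_0$ depends only on $a$ and $g$.

**Theorem 1 (the largest event).** *The supremum of $\limsup_{t\to\infty}x(t)$ over all solutions, and likewise that for $-x$, equals*
$$A_*\big(1+O(F^{-1}\log F)\big).$$
*In the variables of Eq. (1), this amplitude is*
$$x_{\max}=\big(1+o(1)\big)\frac{\pi\sqrt\lambda}{16\,\alpha^2\omega\,\omega_0}\,\frac{f^2}{\log^2f}. \tag{12}$$
*Moreover, in any solution of (2), a peak of height $A\ge C_1F\log F$ is preceded and followed by peaks of the opposite sign with heights $A+O(F/\sqrt A+\log A)$.*

**Theorem 2 (prescribed events).** *Let $(h_j)_{j\in\mathbb Z}$ satisfy*
$$\sqrt g\,F\log F\le h_j\le\Big(1-\frac2{\sqrt{\log F}}\Big)A_*,\qquad |h_j-h_{j-1}|\le\frac{\sqrt g}2.$$
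*Then (2) has a solution whose successive peaks are $(-1)^jh_j+O(F/\sqrt{h_j}+\log F)$. The system also has positive topological entropy.*

Theorem 2 gives extreme events for every large $F$, but on unstable solutions. Our main result places them on attractors.

**Theorem 3 (attractors with extreme events).** *Let $n>0$, and let $I\subset(F_0,\infty)$ be any open interval. Then $I$ contains*

1. *an open interval of $F$ for which (2) has an asymptotically stable periodic solution with $x(t+\mathcal T)=-x(t)$ for some $\mathcal T$;*
2. *a set of $F$ of positive Lebesgue measure for which (2) has a strange attractor that is invariant under the symmetry and carries a physical Sinai–Ruelle–Bowen (SRB) measure.*

*In both cases, every solution in the basin has positive and negative extreme events of order $n$. Its mean peak height is $O(F\log F)$, and it exceeds $(1-3/\sqrt{\log F})A_*$ infinitely often in each direction.*

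*The large events come in bursts. Given positive numbers $\theta_1,\dots,\theta_J$, the attractors can be chosen so that the waiting times between bursts are cyclically proportional to these numbers, with an arbitrarily small relative error.*

The events therefore exceed the background by a factor of order at least $F/\log^3F$, and Theorem 1 shows that their height is optimal to leading order. Taking the $\theta_i$ to be quantiles of an exponential law reproduces an exponential histogram of waiting times to any accuracy. Any other law can be reproduced in the same way.

**Corollary.** *For every $n$, stable symmetric periodic solutions with extreme events of order $n$ exist for an open and dense set of $F>F_0$. For a residual set of $F>F_0$, infinitely many such solutions coexist and their orders are unbounded.*

*Proof.* The first claim is part 1 of Theorem 3. Intersect these sets over integers $n$, and note that a single periodic solution cannot have events of every order. ∎

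## IV. Mechanism

### A. Balance between kick and drag

*Proof of Theorem 1.* We have $T_*\asymp F^2/\log^2F$ and $K(T_*)\asymp\log F$. For $T\ge T_*/2$ we have $\epsilon\le C\log^2F/F$.

Put $T_\pm=T_*(1\pm C_2\log F/F)$. The function $D-K$ is increasing. At $T_\pm$ it has sign $\pm$ and modulus at least $cC_2\log^2F/F$. Fix $C_2$ so large that this dominates the error in (10).

By (10), there is $\gamma=\gamma(F)>0$ such that $T_{j-1}\ge T_+$ implies $T_j\le T_{j-1}-\gamma$. Since $T+K(T)$ is increasing for $T\ge\frac14F\log F$, the inequality $T_{j-1}\le T_+$ implies $T_j\le T_++C\log F$.

Consider a long flight of duration greater than $T_++C\log F$. By Lemma 2 and these two implications, its predecessor is longer by at least $\gamma$, and so on backwards. The flight in progress at $t=0$ has a fixed duration, so only finitely many such flights occur for $t>0$. Lemma 2 and (7) now give the upper bound.

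For the lower bound, take an odd multiple $T$ of $\pi$ in $(T_--2\pi,T_-]$, and put $\phi_j=\phi+j(T-\pi)$. All the $\mathcal E_j$ then equal one continuous function of $\phi$, namely $D(T)-K(T)\cos\phi+O(\epsilon)$. It is negative at $\phi=0$ and positive at $\phi=\pi$. A zero gives a solution with $x(t+T)=-x(t)$ and the required amplitude.

Equation (12) follows from (11). The last assertion follows from Lemma 2, (7) and (10). ∎

### B. Solutions with prescribed peaks

From now on $K$, $D$ and $T_*$ are evaluated at $\bar F$. Put
$$\delta=(\log\bar F)^{-1/4},\qquad \Lambda=\tfrac12\delta K(T_*).$$
Then $\delta\to0$ and $\Lambda\delta\to\infty$.

A *code* is a finite or infinite real sequence $(c_j)$ with two properties. Its *levels* $\tau_j=c_{j+1}-c_j+\pi$ lie in $[\bar F\log\bar F,T_*]$. At each interior site, its *defect*
$$\tau_j-\tau_{j-1}+D_j-K_j\cos c_j,\qquad K_j=K(\tau_{j-1}),\quad D_j=D(\tau_{j-1}),$$
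has modulus at most 10. A site is *regular* if $|\sin c_j|\ge\delta$.

For complex $|\phi_i-c_i|\le2$ and $|F-\bar F|\le\bar F/2$, Lemma 1 gives
$$\mathcal E_j=\phi_{j+1}-2\phi_j+\phi_{j-1}+D_j-\frac F{\bar F}K_j\cos\phi_j+e_j,\qquad e_j=o(1). \tag{13}$$
By Cauchy's estimates, on $|\phi_i-c_i|\le1$, $|F-\bar F|\le1$ the first and second $\phi$-derivatives of $e_j$ are $o(1)$, and $\partial_Fe_j=o(1/\bar F)$. In the same way, $\partial_2P=1+o(1)$ and $\partial_1Q=-1+o(1)$, and the $\phi$-derivatives of these two functions are $o(1)$.

**Lemma 3.** *Choose a set of regular interior sites of a code. At the other sites prescribe complex $\phi_j$ with $|\phi_j-c_j|\le1$, and let $|F-\bar F|\le1$.*

*(a) The equations $\mathcal E_j=0$ at the chosen sites have a unique solution with $|\phi_j-c_j|\le\delta/4$ there. It is holomorphic in the data and real for real data. It satisfies*
$$|\phi_j-c_j|\le \frac{C}{K_j|\sin c_j|},\qquad |\partial_F\phi_j|\le\frac C{\bar F\delta}.$$

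*(b) If the chosen sites are $0<j<l$, then*
$$\frac{\partial\phi_j}{\partial\phi_l}=\prod_{i=j}^{l-1}\rho_i,\qquad \rho_i=-\frac{1+o(1)}{K_i\sin c_i},\qquad|\rho_i|\le\Lambda^{-1}.$$
*The analogous formula holds for $\partial\phi_j/\partial\phi_0$.*

*(c) In the setting of (b), regard $P(\phi_0,\phi_1)$ and $Q(\phi_{l-1},\phi_l)$ as functions of $(\phi_0,\phi_l)$. The sensitivities $\partial P/\partial\phi_l$ and $\partial Q/\partial\phi_0$ do not vanish, and their logarithmic derivatives in $\phi_0$ and $\phi_l$ are $o(1)$, uniformly in $l$.*

*Proof.* (a) Consider the map $\phi_j\mapsto\phi_j-\mathcal E_j/(K_j\sin c_j)$ on the product of the discs $|\phi_j-c_j|\le\delta/4$. By (13) and the bound on the defect,
$$\big|\mathcal E_j-K_j\sin c_j\,(\phi_j-c_j)\big|\le K_j|\phi_j-c_j|^2+C.$$
Since $K_j\delta^2\to\infty$, the product is mapped into itself. The Lipschitz constant in the supremum norm is at most $\sup_j|\sin\phi_j-\sin c_j|/\delta+o(1)<\frac12$. The contraction principle gives the solution, and the displayed inequality gives the first bound. Differentiating the fixed point equation, with $|\partial_F\mathcal E_j|\le CK_j/\bar F$, gives the second.

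(b) Let $\mathcal E_i^-,\mathcal E_i^0,\mathcal E_i^+$ be the derivatives of $\mathcal E_i$ in $\phi_{i-1},\phi_i,\phi_{i+1}$. By (13) and (a), $\mathcal E_i^\pm=1+o(1)$ and $\mathcal E_i^0=(1+o(1))K_i\sin c_i$. The ratios of consecutive derivatives $\partial\phi_i/\partial\phi_l$ obey
$$\rho_0=0,\qquad \rho_i=-\frac{\mathcal E_i^+}{\mathcal E_i^0+\mathcal E_i^-\rho_{i-1}}. \tag{14}$$
The claim follows by induction. Reversing the order of the sites treats $\phi_0$.

(c) The first sensitivity is $\partial_2P\prod_{i=1}^{l-1}\rho_i$. Let $\partial$ denote differentiation in $\phi_0$ or $\phi_l$, and put $\xi_i=|\partial\phi_i|$. By (b), $\xi_i\le\Lambda^{-\min(i,l-i)}$. Differentiating (14) gives
$$|\partial\log\rho_i|\le C\xi_i/\delta+o(1)(\xi_{i-1}+\xi_{i+1})+o(1)|\partial\log\rho_{i-1}|,$$
where the last term is absent for $i=1$. Summing over $i$, we find $\sum_i|\partial\log\rho_i|\le C/(\Lambda\delta)+o(1)=o(1)$. The factor $\partial_2P$ also contributes $o(1)$. The second sensitivity is treated in the same way. ∎

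Codes are easy to construct. Put $\hat T=(1-2\delta^2)T_*$, and let $\ell_j\in[\frac32\bar F\log\bar F,\hat T]$ satisfy $|\ell_j-\ell_{j-1}|\le1$. Choose $c_j$, first modulo $2\pi$ and then as real numbers, so that
$$K(\ell_{j-1})\cos c_j=\ell_j-\ell_{j-1}+D(\ell_{j-1}),\qquad \tau_j\in[\ell_j-\pi,\ell_j+\pi). \tag{15}$$
For $T\le\hat T$ we have $D/K\le(T/T_*)^{1/2}\le1-\delta^2$ and $1/K=o(\delta^2)$. Hence (15) is solvable with $|\sin c_j|\ge\delta$, and either sign of $\sin c_j$ is allowed. The defects are at most $2\pi+o(1)$, so this is a code with only regular sites.

*Proof of Theorem 2.* Take $\ell_j=2h_j/\sqrt g$ in (15), and apply Lemma 3(a) at all sites. Then $T_j=\ell_j+O(1)$, and (7) gives the peaks.

For constant $\ell_j$, the signs of $\sin c_j$ can be chosen freely. Different sign sequences give different solutions by Lemma 3(a), and the dependence is continuous by Lemma 3(b). The map between successive crossings, taken modulo the symmetry, therefore contains a full shift on two symbols. Its return times are bounded, so the entropy is positive. ∎

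### C. A critical crossing

To obtain stability we insert one crossing with $\sin\phi_0\approx0$, where the expansion in Lemma 3(b) fails.

Consider a finite code with $c_0=0$ whose other interior sites are regular. Prescribe the two end phases and $\phi_0=y$, and solve the remaining equations by Lemma 3. Let $G(y)$ be the resulting value of $\mathcal E_0$, and put
$$\mu=\min_{|y|\le1/2}G(y).$$
The condition $\mu=0$ expresses a tangency between the incoming and outgoing families of solutions. The next lemma achieves it at every large $\bar F$, with codes of arbitrary length.

**Lemma 4.** *Let $F=\bar F$. There is an odd multiple $T_b$ of $\pi$ in $[2\bar F\log\bar F,3\bar F\log\bar F]$ with the following property. For every $\eta>0$ there is a code $c_{-k},\dots,c_k$ such that:*

- *$c_0=0$, all other sites are regular, and all levels lie within $2K(T_b)$ of $T_b$;*
- *$\mu=0$ when the end phases are $c_{\pm k}$;*
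- *moving the end phases by at most 1 changes $G$ by at most $\eta$, uniformly in $y$.*

*Proof.* Write $K_b=K(T_b)$ and $D_b=D(T_b)$. Then $K_b\asymp(\bar F/\log\bar F)^{1/2}$ and $D_b=o(K_b)$. Within $O(K_b)$ of $T_b$ we have $K=K_b+o(1)$ and $D=D_b+o(1)$.

*Start.* Choose angles $\gamma_\pm$ with $\sin\gamma_+=2\delta$, $\cos\gamma_+<0$ and $\sin\gamma_-=\frac12$. Across the interval allowed for $T_b$, the function $K-D$ varies by much more than $2\pi$. It varies by $o(1)$ between consecutive odd multiples of $\pi$. We can therefore choose $T_b$ so that
$$K_b-D_b\equiv\gamma_++\gamma_-+o(1)\pmod{2\pi}.$$
Take $c_{\pm1}\equiv\gamma_\pm$ with $|\tau_{-1}-T_b|\le\pi$ and $c_1+c_{-1}=K_b-D_b+o(1)$. By (13),
$$G(y)=K_b(1-\cos y)-2y+o(1),$$
so $\mu=o(1)$. Moving $c_{-1}$ by $o(1)$ makes $\mu=0$.

We now lengthen the code, always using its end values as the end phases. Let $S_k^\pm=|\partial G/\partial\phi_{\pm k}|$ when $\pm k$ is an end site. These are the sensitivities of Lemma 3(c), so they are independent of $y$ and of the end phases up to a factor $1+o(1)$. We have $S_1^\pm=1+o(1)$. By the chain rule and Lemma 3(b),
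$$S_{k+1}^\pm=\frac{(1+o(1))\,S_k^\pm}{K_b|\sin c_{\pm k}|}. \tag{16}$$
We use two operations.

*Appending.* We add $c_{k+1}$ with any desired value modulo $2\pi$, choosing the multiple of $2\pi$ so that the defect at $k$ is at most $\pi+o(1)$. The phase $\phi_k$ is now solved for, and it differs from $c_k$ by at most $C/(K_b|\sin c_k|)$. By (16), $G$ and hence $\mu$ change by at most $CS^+_{k+1}$. The same applies at the negative end.

*Correcting.* The derivative of $G$ in an end phase has constant sign. So if $|\mu|\le S/4$, where $S$ is the sensitivity at that end, moving the end value by at most $2|\mu|/S$ restores $\mu=0$.

*Induction.* Suppose the code has ends $\pm k$ and $\mu=0$. Suppose also that $\varrho_k=S_k^-/S_k^+\ge\delta$, which holds for $k=1$. Perform two steps.

1. Append $c_{k+1}$ with $|\sin c_{k+1}|=\frac12$, and correct by moving $c_{-k}$. The move is at most $CS_{k+1}^+/S_k^-\le C/(K_b\delta^2)=o(1)$.
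2. Put $\hat\varrho_k=\varrho_k|\sin c_k|/|\sin c_{-k}|$. Append $c_{-k-1}$ with $|\sin c_{-k-1}|=\frac34$ if $\hat\varrho_k>4\delta$, and with $|\sin c_{-k-1}|=\frac13$ otherwise. Correct by moving $c_{k+1}$. By (16), $\varrho_{k+1}=(1+o(1))\hat\varrho_k$, and the move is at most $C\varrho_{k+1}$.

We claim that $\hat\varrho_k\in[2\delta,8\delta]$ for all $k$. Initially $\hat\varrho_1=(4+o(1))\delta$. If the claim holds for $k$, the move in step 2 is $O(\delta)=o(1)$. Then $\hat\varrho_{k+1}/\hat\varrho_k$ equals $\frac23+o(1)$ if $\hat\varrho_k>4\delta$, and $\frac32+o(1)$ otherwise. This proves the claim and gives $\varrho_{k+1}\ge\delta$. Each $c_j$ is moved at most twice, by $o(1)$ each time, so the sites remain regular and the defects remain below 10.

*Levels.* The signs of the cosines are still free. We have
$$\tau_j-\tau_{j-1}=K_b\cos c_j-D_b+O(1),$$
and $|\cos c_j|\ge0.6$. When $c_j$ is appended, the level joining it to the existing code is already fixed up to $O(1)$. Choose the sign of $\cos c_j$ so that the next level outward moves in the direction of $T_b$. The initial levels $\tau_{-2},\dots,\tau_1$ lie within $2K_b$ of $T_b$, and this rule keeps all later levels there.

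Finally, $S_k^\pm\to0$ by (16). We stop when $2(S_k^++S_k^-)\le\eta$. ∎

### D. Birth of the attractors

We use the following theorem of Mora and Viana, which extends work of Benedicks and Carleson. The SRB measure is due to Benedicks and Young, and the hypotheses are in the form used by Benedicks and Viana [15].

**Hénon-like theorem.** *Let $\mathcal H_\nu(X,W)=(1-\nu X^2,0)+\mathcal R(\nu,X,W)$, $1\le\nu\le3$, be a smooth family of embeddings of $[-4,4]^2$ in the plane. Suppose that*
$$\|\mathcal R\|_{C^3}\le C_3\sqrt b,\qquad b/C_3\le|\det D\mathcal H_\nu|\le C_3b,\qquad \big\|D\log|\det D\mathcal H_\nu|\big\|\le C_3.$$
*If $b>0$ is small enough in terms of $C_3$, then for a set of $\nu$ of positive measure, $\mathcal H_\nu$ has a strange attractor in the interior of the square. This is a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent. It carries a physical SRB measure.*

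*Proof of Theorem 3.* We may assume that $I$ has centre $\bar F$ and length less than 1. Take the code of Lemma 4 with $\eta=K_b|I|/(10\bar F)$.

**Step 1: a periodic code.** For a large number $M$, form a sequence $\ell_k,\dots,\ell_{N-k-1}$ with steps at most 1 and with end values
$$\ell_k=\tau_{k-1}+K_b\cos c_k-D_b,\qquad \ell_{N-k-1}=\tau_{-k}-K_b\cos c_{-k}+D_b.$$
It first moves to $T_b$. For each $i=1,\dots,J$, it stays at $T_b$ for $\lfloor M\theta_i\rfloor$ steps (a *quiet stretch*), then rises to $\hat T$ and returns (a *burst*). It finally moves to its end value. Only the quiet stretches depend on $M$. Add one quiet step if necessary to make $N$ odd.

Use (15), with $\sin c_j>0$, to continue the code of Lemma 4 up to $c_{N-k}\equiv c_{-k}$, and repeat periodically. The defects at the joins are at most $\pi+o(1)$. We obtain a code with $c_{j+N}-c_j$ equal to a fixed multiple of $2\pi$, whose only nonregular sites are the multiples of $N$. In the rest of the proof, constants may depend on everything except $M$.

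Let $y_i=\phi_{iN}-c_{iN}$. For $|y_i|\le1$, Lemma 3 determines all the other phases. Let $\mathcal P(y_0,y_1)$ be the value of $P$ at the start of a block of $N$ flights, and $\mathcal Q(y_0,y_1)$ the value of $Q$ at its end. The remaining equations are
$$H(y_{i-1},y_i,y_{i+1};F):=\mathcal P(y_i,y_{i+1})-\mathcal Q(y_{i-1},y_i)=0. \tag{17}$$
The function $H$ is holomorphic and bounded uniformly in $M$. Since $\partial_1\mathcal Q\ne0$, the pair $(y_{i-1},y_i)$ gives coordinates on an open set of crossing phases and speeds. Thus (17) describes a return map of the flow, taken modulo the symmetry.

**Step 2: a tangent bifurcation.** Put $h(y,F)=H(y,y,y;F)$. By (13), Lemma 3(a) and Cauchy's estimates, for $|y|\le\frac12$ we have
$$h_y=K_b\sin y+O(1),\qquad h_{yy}=K_b\cos y+O(1),\qquad h_F=-\frac{K_b}{\bar F}\big(\cos y+o(1)\big).$$
Here the $O(1)$ terms are also bounded independently of $\bar F$. So $h$ has a unique minimum in $y$, located at $y=o(1)$. By Lemma 4, the minimum value at $F=\bar F$ has modulus at most $\eta$. Hence there are $y_*$ and $F_*$, with $|F_*-\bar F|\le2\eta\bar F/K_b=|I|/5$, at which $h=h_y=0$. This is a nondegenerate tangent bifurcation of periodic solutions.

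At this point put $S=\partial_3H=\partial_2\mathcal P$. The return map $(y_0,\mathcal P)\mapsto(y_1,\mathcal Q)$ has Jacobian $-\partial_1\mathcal Q/\partial_2\mathcal P$. At a fixed point this is the product of the Floquet multipliers. Since $q'=r^2$, Liouville's formula for (3) gives its value as
$$b=\exp\Big(-a\int r(s)^2dt\Big),$$
with the integral taken over the $N$ flights. Consequently $\partial_1H=bS$, and $h_y=0$ gives $\partial_2H=-(1+b)S$.

By Lemma 1, $e^{-N}\le b\le e^{-cN/T_*}$. By Lemma 3(b), $|S|\le2\Lambda^{1-N}$. Since $\Lambda$ is large, we conclude that $b\to0$ as $M\to\infty$ and that $|S|\le b^{10}$ for large $M$.

**Step 3: rescaling.** Put $B=\frac12\partial_2^2H$ and $\beta=-\partial_FH$ at the bifurcation point. Both are bounded above and away from zero, uniformly in $M$. By Lemma 3(c), every second $y$-derivative of $H$ that involves $y_{i\pm1}$ is $O(S)$ there. Substitute
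$$y_i=y_*+\frac SBY_i,\qquad F=F_*+\frac{S^2}{B\beta}\Big(\nu+\frac{(1+b)^2}4\Big).$$
For bounded complex $\nu$ and $|Y_{i-1}|,|Y_i|,|Y_{i+1}|\le Cb^{-1/2}$, Taylor's formula gives
$$\frac B{S^2}H=Y_{i+1}+bY_{i-1}-(1+b)Y_i+Y_i^2-\nu-\frac{(1+b)^2}4+O\big(|S|b^{-3/2}\big).$$

Now put $Y_i=\frac{1+b}2+\nu X_i$ and $W_i=\sqrt b\,X_{i-1}$. For complex $|X_i|,|W_i|\le5$ and $\nu$ in a complex neighbourhood of $[\frac14,3]$, Rouché's theorem solves $H=0$ for $X_{i+1}$. The return map becomes
$$\mathcal H_\nu(X,W)=\big(1-\nu X^2-\sqrt b\,W+O(b^8),\ \sqrt b\,X\big). \tag{18}$$
The error is holomorphic, so its derivatives of each fixed order are $O(b^8)$ on the real square $[-4,4]^2$. In particular, the determinant is $b(1+O(b^7))$, and the hypotheses of the Hénon-like theorem hold for large $M$.

The map $X\mapsto1-X^2/2$ has a fixed point with multiplier $1-\sqrt3$. Hence (18) has an attracting fixed point for $\nu$ near $\frac12$. The Hénon-like theorem gives strange attractors for a set of $\nu$ of positive measure. Since $F$ is an affine function of $\nu$ and $F-F_*=O(S^2)$, both parameter sets lie in $I$.

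As $N$ is odd, one application of $\mathcal H_\nu$ takes an upward crossing to a downward one. The fixed point therefore gives a solution with $x(t+\mathcal T)=-x(t)$. For the same reason, the strange attractor of the flow contains its own image under the symmetry. This proves the existence claims in parts 1 and 2.

**Step 4: the peaks.** A solution in either basin eventually remains in the square, so its crossings follow the code. We compare it with the symmetric periodic solution that Lemma 3 assigns to the constant sequence $\ell_j=T_b$. The peaks of that solution have a single height $A_b=O(F\log F)$.

At distance at least $\sqrt M$ from the ends of a quiet stretch, Lemma 3(b) shows that the phases of the two solutions differ by $O(\Lambda^{-\sqrt M})$ modulo $2\pi$. The corresponding peak heights thus tend to $A_b$ uniformly as $M\to\infty$. These peaks form a fraction tending to one among the peaks of each sign, and the remaining peaks are bounded independently of $M$. Therefore, in both directions,
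$$\limsup_{k\to\infty}\big(|\langle A\rangle_k-A_b|+\sigma_k\big)\longrightarrow0\qquad(M\to\infty),$$
uniformly over the basin.

By (7), each burst contains peaks of both signs with height $\frac12\sqrt g\,\hat T+O(\log F)$. This exceeds $(1-3/\sqrt{\log F})A_*$, which is much larger than $A_b$. For large $M$, the threshold of order $n$ is therefore crossed in both directions in every burst.

Finally, the waiting time before the $i$th burst is $M\theta_iT_b+O(1)$, with an error independent of $M$. This proves the last assertion. ∎

## V. Conclusion

For a strong drive, the extreme events of Eq. (1) are governed by a kick of size $F/\sqrt T$ and a drag of size $\log T$ at each passage through the vertex. Their balance gives the sharp amplitude law (12). The amplitude changes little in one passage, which forces every large event to appear in both directions. Tangent bifurcations that create extreme events of any given order are dense on a half-line of drive strengths, and stable periodic solutions and strange attractors carrying these events occur next to them.

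The results are asymptotic. We have not computed $F_0$, and we do not claim that the theorems cover the four values of $f$ studied in Ref. [1]. The attractors constructed here are thin, occupy narrow windows of $f$, and repeat their bursts in a cycle. Whether the large chaotic attractor seen in simulations carries an SRB measure with Poisson statistics remains open.
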